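\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cX}{\mathcal{X}}
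\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\et}{\textup{\'et}}

\title[Pointed families of symplectic varieties]{Finiteness of pointed families of symplectic varieties: a proof via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a pointed smooth curve and a $\QQ$-factorial terminal primitive symplectic variety $X$. Fu, Li, Takamatsu and Zou proved that the locally trivial families with fiber $X$ over the base point have finitely many generic fibers. Under a semi-ampleness hypothesis, they also proved that finitely many of these families are projective. We give a short proof of both theorems. The Schwarz lemma bounds the discriminant of the monodromy-invariant N\'eron--Severi lattice, and the known bound on wall divisors then gives a relative polarization of bounded degree. This replaces the Kuga--Satake construction, the cone conjecture over non-closed fields and the relative cone conjecture. The proof needs no semi-ampleness hypothesis and no exception for $b_2(X)=4$.
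\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Polarized and unpolarized Shafarevich conjectures}
Shafarevich's conjecture predicts that, over a fixed base, there are only finitely many smooth families of curves of given genus $g\geq2$. Over a complex curve one sets the isotrivial families aside, and the statement is the theorem of Par\v{s}in and Arakelov. Over a ring of $S$-integers it is the theorem of Faltings.

In higher dimension, families over a curve can move in continuous moduli \cite{Fal83}, so one also fixes the fiber over a base point. For polarized varieties whose moduli stack has a quasi-finite period map, the resulting finiteness statement follows from Deligne's theorem on monodromy \cite{Del87} and the rigidity of variations of Hodge structure; see Javanpeykar--Litt \cite{JL}.

If no polarization is fixed, the varieties no longer lie in one moduli space of finite type. Over number fields this difficulty was overcome by She \cite{She} for K3 surfaces and by Fu--Li--Takamatsu--Zou \cite{FLTZ22} for hyper-K\"ahler varieties. Both works extend Andr\'e's polarized theorem \cite{And96} by means of a uniform Kuga--Satake construction.

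\subsection{The pointed Shafarevich problem}
The geometric counterpart was formulated in \cite{FLTZ25}. Let $k$ be an algebraically closed field of characteristic $0$. Fix a smooth connected $k$-variety $B$, a point $0\in B(k)$, and a primitive symplectic variety $X$ over $k$. The object of study is the set
\begin{equation}\label{eq:shaf}\tag{$\star$}
\left\{\,\cX\xrightarrow{\pi}B\ \middle|\
\begin{array}{l}
\pi\text{ is a locally trivial family of primitive}\\
\text{symplectic varieties, and }\cX_0\cong X
\end{array}\right\}\Big/\cong .
\end{equation}
The total space $\cX$ is an algebraic space, and $\pi$ need not be projective. This set can be infinite \cite[\S6.3]{FLTZ25}. One therefore counts either generic fibers or projective families.

\subsection{Main results}

\begin{theorem}\label{thm:generic}
If $X$ is $\QQ$-factorial and terminal, the generic fibers of the families in \eqref{eq:shaf} form finitely many isomorphism classes over $k(B)$.
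\end{theorem}

\begin{theorem}\label{thm:projective}
If $X$ is $\QQ$-factorial and terminal, only finitely many members of \eqref{eq:shaf} are projective over $B$.
\end{theorem}

\begin{remark}
These statements contain the main theorems of \cite{FLTZ25}.
\begin{enumerate}
\item Theorem~\ref{thm:generic} is \cite[Theorems 1.1 and 5.1]{FLTZ25}, except that isotrivial families with $b_2(X)=4$ are no longer excluded.
\item Flat families with $\QQ$-factorial terminal primitive symplectic fibers are locally trivial \cite{Nam06}. Hence Theorem~\ref{thm:projective} gives \cite[Theorem 1.2]{FLTZ25}, again with no exception for $b_2(X)=4$, and without the hypothesis that nef divisors on a very general fiber are semi-ample. For smooth fibers that hypothesis is the SYZ conjecture, proved in the recent preprints \cite{EM26,OAI26}. We do not use these results.
\end{enumerate}
\end{remark}

\subsection{Strategy of proof and earlier work}
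The proof in \cite{FLTZ25} has four parts. It constructs a moduli stack to treat the polarized case. It bounds the geometric generic N\'eron--Severi lattice by a uniform Kuga--Satake map. It controls twists by the cone conjecture over non-closed fields, for which full details are given by Faucher \cite{Fau25}. Finally, it counts projective models by results on the relative cone conjecture, and this is where semi-ampleness is needed.

We work instead with the lattice $N\subseteq\NS(X)$ of monodromy-invariant classes, and make two observations.
\begin{enumerate}
\item The Schwarz lemma bounds the monodromy in the Hodge norm. This norm depends on the unknown polarization, but its restriction to the transcendental lattice of $X$ does not. A Gram determinant computation then bounds the denominators of the orthogonal projection onto $N$ (Proposition~\ref{prop:denominator}).
\item The walls of the ample cones of \emph{all} fibers project to vectors of bounded square in $N_\QQ$. So a single locally finite hyperplane arrangement controls ampleness along the whole family.
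\end{enumerate}
Together they give a polarization of bounded degree on the given family, with no base change and no change of birational model (Theorem~\ref{thm:bounded}). Both main theorems are thereby reduced to one polarized statement, in which all automorphism groups are finite. We prove that statement directly.

Besides classical theorems and the local deformation theory of symplectic varieties, we use one deep result, which \cite{FLTZ25} also uses. It is the bound on wall divisors of Amerik--Verbitsky and Lehn--Mongardi--Pacienza (Theorem~\ref{thm:walls}), a statement about individual complex varieties.

The remaining ideas are known ones, and we include their proofs for completeness. The monodromy estimate of Lemma~\ref{lem:schwarz} is that of Faltings \cite{Fal83} and Deligne \cite{Del87}, and it is combined with rigidity as in \cite{JL}. Lemma~\ref{lem:chamber} is the lattice-theoretic content of arguments of Markman--Yoshioka \cite{MY15} and Takamatsu \cite[\S4.3]{Tak}; we prove it without fundamental domains. Lemma~\ref{lem:torelli} is a standard Hilbert scheme argument; compare \cite{Sze99}, \cite{Huy18}, \cite[\S8]{BL22} and \cite{Ser26}. Lemma~\ref{lem:MM} is the usual comparison of terminal minimal models. The use of inertia groups in Corollary~\ref{cor:unramified} follows \cite{And96} and \cite[\S4.4]{FLTZ25}.

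\subsection*{Conventions}
A lattice is a free $\ZZ$-module of finite rank with a non-degenerate integral symmetric bilinear form $q$, and $q(v)$ means $q(v,v)$. We write $\rH^2(Y)$ for $\rH^2(Y,\ZZ)$ modulo torsion. Unless we say otherwise, \emph{bounded} means bounded in terms of $(B,0)$ and $X$.

\section{Primitive symplectic varieties}

In this section we fix the definitions, reduce to $k=\CC$, and state the results on symplectic varieties that we use.

\subsection{Locally trivial families}\label{subsec:families}
A normal projective variety $Y$ is \emph{primitive symplectic} if $\rH^1(Y,\cO_Y)=0$ and $\rH^0(Y_{\rm reg},\Omega^2)$ is spanned by a symplectic form that extends regularly to a resolution. Such a variety has canonical singularities and trivial canonical sheaf, and $\rH^0(Y,T_Y)=0$ \cite[Lemma 4.6]{BL22}. In particular, the automorphisms fixing an ample class form a finite group.

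A \emph{family} is a proper flat morphism $\pi\colon\cX\to B$ from an algebraic space whose geometric fibers are primitive symplectic. It is \emph{locally trivial} if, \'etale locally at each closed point, $\cX$ is isomorphic over $B$ to the product of $B$ with the fiber through that point. By Artin approximation \cite[Corollary 2.6]{Art69}, this can be tested formally or, over $\CC$, analytically.

It suffices to prove the main theorems for $k=\CC$. Indeed, a counterexample is an infinite sequence of families. The sequence descends to a countable algebraically closed field $k_0\subseteq k$, together with $B$, $0$, $X$, the isomorphisms at $0$, and finitely many trivializing \'etale charts for each family. Choose an embedding $k_0\subseteq\CC$. The hypotheses are invariant under extension of algebraically closed fields. (For $\QQ$-factoriality, note that $\rH^1(\cO)=0$ on $X$ and on a resolution, so neither Picard group changes.) An isomorphism of families or of generic fibers over $\CC$ spreads out over a finitely generated $k_0$-algebra, and specializes to one over $k_0$. So we obtain a counterexample over $\CC$.

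\emph{From now on $k=\CC$, the variety $X$ is $\QQ$-factorial and terminal, and $K=\CC(B)$.}

\begin{lemma}\label{lem:fibers}
Every closed fiber of a family in \eqref{eq:shaf} is $\QQ$-factorial and terminal.
\end{lemma}

\begin{proof}
By local triviality and properness, terminality of the fiber is an open and closed condition on $B$. Let $\widetilde Y\to Y$ be a resolution of a fiber, with $e$ exceptional prime divisors. As $Y$ has rational singularities, it is $\QQ$-factorial if and only if $b_2(\widetilde Y)=b_2(Y)+e$ \cite[(12.1.6)]{KM92}. Locally on $B$ the family has a simultaneous resolution which is itself locally trivial \cite[Lemma 4.9, Remark 4.10]{BL22}. So these three numbers are locally constant.
\end{proof}

\subsection{Period map and local Torelli theorem}\label{subsec:periods}
We recall some facts from \cite[\S\S3--5]{BL22}. Let $Y$ be primitive symplectic of dimension $2n$. Then $\rH^2(Y)$ is a pure Hodge structure with $h^{2,0}=1$. It carries the Beauville--Bogomolov form $q$, of signature $(3,b_2-3)$, and $\int_Yx^{2n}=\kappa\,q(x)^n$ for a constant $\kappa>0$. The lattice $\NS(Y)$ of integral $(1,1)$-classes equals $\Pic(Y)$ modulo torsion. It is \emph{hyperbolic}, that is, of signature $(1,r-1)$ where $r$ is its rank, and ample classes have positive square.

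In a locally trivial family, $\kappa$ is constant and the groups $\rH^2(\cX_t)$ form a variation of Hodge structure $\VV$ on which $q$ is flat. We use the following two theorems.
\begin{itemize}
\item \emph{Local Torelli theorem} \cite[Proposition 5.5]{BL22}. The period map on the Kuranishi space of locally trivial deformations of $Y$ is a local isomorphism. Hence two locally trivial deformations of $Y$ over an analytic germ are isomorphic if they have the same period map.
\item \emph{Theorem of the fixed part} \cite[(7.22)--(7.24)]{Sch73}. Consider a polarizable variation of Hodge structure on a smooth connected variety. A flat section that has type $(p,p)$ at one point has type $(p,p)$ everywhere.
\end{itemize}

Put $\Lambda=\rH^2(X)$ and $b=\rk\Lambda$. For a family in \eqref{eq:shaf}, choose a \emph{marking}, by which we mean any Hodge isometry $\VV_0\cong\Lambda$. Let $\rho\colon\pi_1(B,0)\to\rO(\Lambda)$ be the monodromy representation, and set
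\[
N=\{\,v\in\NS(X)\mid \rho(\gamma)v=v\text{ for all }\gamma\in\pi_1(B,0)\,\}.
\]
The generic fiber is projective, so $\cX$ is projective over some dense open $U\subseteq B$. Since $\pi_1(U)\to\pi_1(B)$ is onto, the class of a relatively ample line bundle over $U$ extends to a flat section $a$ of $\VV$. It has type $(1,1)$ by continuity. Thus $a\in N$ and $q(a)>0$, so $N$ is hyperbolic and $\VV$ is polarizable. By the theorem of the fixed part, \emph{$N$ is a sublattice of $\NS(\cX_t)$ for every $t\in B(\CC)$.}

\begin{lemma}\label{lem:bundle}
If $\cX$ is projective over a dense open $U\subseteq B$, then every $h\in N$ has a positive multiple that is the class of a line bundle on $\cX_U$.
\end{lemma}

\begin{proof}
Replace $h$ by a multiple that lifts to a section of $R^2\pi_*\ZZ$. The relative Picard scheme \cite{Kle05} is unramified over $U$, because $\rH^1(\cX_t,\cO)=0$. The condition $c_1=h$ defines an open and closed subscheme $Z$ of it. By the exponential sequence, $h_t$ is the class of a unique line bundle on $\cX_t$. This bundle extends over an analytic neighborhood of $t$, since $h$ maps to zero in the line bundle $R^2\pi_*\cO$. So $Z\to U$ is bijective and \'etale, hence an isomorphism. The obstruction to representing this section of the Picard scheme by a line bundle lies in the Brauer group of $U$, which is torsion.
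\end{proof}

\subsection{Walls of the ample cone}
Call a primitive class $\delta\in\NS(Y)$ \emph{extremal} if $q(\delta)<0$ and $q(\delta,-)$ is a positive multiple of the class of a curve contracted by a birational contraction of relative Picard number one. Such a curve spans an extremal ray of the Mori cone, and $q(\delta,a)>0$ for every ample class $a$.

\begin{lemma}\label{lem:boundary}
Let $z\in\NS(Y)_\RR$ be nef but not ample, with $q(z)>0$. Then $q(\delta,z)=0$ for some extremal class $\delta$.
\end{lemma}

\begin{proof}
Since $z^{2n}>0$, we can write $z=A+E$ with $A$ ample and $E$ an effective $\QQ$-Cartier divisor. By Kleiman's criterion, $z$ vanishes on an extremal ray $R$, and then $E\cdot R<0$. Apply the cone theorem \cite[Theorem 3.7]{KM98} to the klt pair $(Y,\varepsilon E)$. It shows that $R$ is spanned by a curve and can be contracted. The contraction is birational because $E\cdot R<0$. The primitive class dual to $R$ is orthogonal to $z$, so it has negative square.
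\end{proof}

\begin{theorem}[Amerik--Verbitsky \cite{AV17,AV20}, Lehn--Mongardi--Pacienza \cite{LMP24}]\label{thm:walls}
If $b_2(X)\geq5$, there is a constant $c$ such that $q(\delta)\geq-c$ for every extremal class $\delta$ on every projective $\QQ$-factorial terminal locally trivial deformation of $X$.
\end{theorem}

The bound is stated for primitive wall divisors in \cite[Proposition 7.7]{LMP24}. Extremal classes are wall divisors by \cite[\S7]{LMP24}; see also \cite[Theorem 1.5]{LMP25}.

\section{Polarizations of bounded degree}

This section contains the main step of the proof.

\begin{theorem}\label{thm:bounded}
There is an integer $d$, depending only on $(B,0)$ and $X$, with the following property. If a family in \eqref{eq:shaf} is projective over a dense open $U\subseteq B$, then some $h\in N$ with $q(h)\leq d$ is ample on every fiber over $U$.
\end{theorem}

Given a maximal positive definite subspace $P$ of a non-degenerate real quadratic space, changing the sign of $q$ on $P^\perp$ defines a Euclidean norm. It satisfies
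\begin{equation}\label{eq:CS}
|q(u,v)|\leq\|u\|\,\|v\|.
\end{equation}

\subsection{The invariant N\'eron--Severi lattice}
For $a\in\NS(X)$ with $q(a)>0$, let $\|\cdot\|_a$ be the norm on $\Lambda_\RR$ given by $P=(\rH^{2,0}\oplus\rH^{0,2})_\RR\oplus\RR a$. We use the same symbol for the operator norm. The transcendental lattice $T=\NS(X)^\perp$ is orthogonal to $a$, so \emph{the restriction of $\|\cdot\|_a$ to $T$ does not depend on $a$.}

\begin{lemma}\label{lem:schwarz}
For each $\gamma\in\pi_1(B,0)$ there is a constant $C_\gamma$ such that $\|\rho(\gamma)\|_a\leq C_\gamma$ for every marked family in \eqref{eq:shaf} and every $a\in N$ with $q(a)>0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a component of the period domain of $\RR^{2,b-3}$, and let $o\in\Omega$ be the point given by the standard positive plane. It is a bounded symmetric domain, or a point if $b=3$. Choose an isometry $a^\perp\otimes\RR\cong\RR^{2,b-3}$ that takes the period of $X$ to $o$. It takes $\|\cdot\|_a$ to the standard norm.

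The period map is a holomorphic map $(\widetilde B,\tilde0)\to(\Omega,o)$ from the universal cover of $B$. By the Schwarz lemma it does not increase Kobayashi pseudodistances \cite{Kob98}, so
\[
d_\Omega\bigl(o,\rho(\gamma)o\bigr)\leq d_{\widetilde B}(\tilde0,\gamma\tilde0).
\]
The right-hand side depends only on $\gamma$. Closed balls in $\Omega$ are compact, and so is the stabilizer of $o$. Therefore $\rho(\gamma)|_{a^\perp}$ lies in a compact subset of $\rO(2,b-3)$ that depends only on $\gamma$. Finally, $\rho(\gamma)a=a$.
\end{proof}

\begin{proposition}\label{prop:denominator}
There is an integer $m>0$ such that, for every marked family in \eqref{eq:shaf}, the orthogonal projection $p\colon\Lambda_\QQ\to N_\QQ$ satisfies $m\,p(\Lambda)\subseteq N$. In particular $|\disc N|\leq m^{2b}\,|\disc\Lambda|$.
\end{proposition}

\begin{proof}
Fix a basis of $T$ and a finite generating set of $\pi_1(B,0)$ closed under inversion. Let $V_j\subseteq\Lambda_\QQ$ be spanned by the vectors $\rho(\gamma)w$, where $w$ is in the fixed basis and $\gamma$ is a word of length at most $j$. The chain $V_0\subseteq V_1\subseteq\cdots$ is constant from its first repetition on, so $V=V_b$ is stable under monodromy.

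Choose a basis $v_1,\dots,v_s$ of $V$ among these spanning vectors, and choose $a\in N$ with $q(a)>0$. If $v_i=\rho(\gamma)w$, then $\|v_i\|_a\leq C_\gamma\|w\|_a$. This is bounded, because there are finitely many pairs $(\gamma,w)$ and $\|w\|_a$ does not depend on $a$. By \eqref{eq:CS}, the integer
\[
\Delta=\det\bigl(q(v_i,v_j)\bigr)
\]
is bounded. We have $a\in N\subseteq V^\perp\subseteq\NS(X)_\QQ$, so $V^\perp$ is hyperbolic. Thus $V$ is non-degenerate and $\Delta\neq0$. By Cramer's rule, the orthogonal projection $p'$ onto $V^\perp$ satisfies $\Delta\,p'(\Lambda)\subseteq\Lambda$.

The monodromy acts on the hyperbolic lattice $\Lambda\cap V^\perp$ and fixes $a$, so it acts through a finite group $G$. By Minkowski's lemma, $|G|\leq|\GL_b(\ZZ/3)|$. The $G$-invariant part of $V^\perp$ is $N_\QQ$, so
\[
p=\frac1{|G|}\sum_{g\in G}g\circ p'.
\]
Let $m$ be a common multiple of the finitely many possible values of $|G|\cdot|\Delta|$. The discriminant bound follows from $m\Lambda\subseteq N\oplus N^\perp$.
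\end{proof}

\subsection{Chambers in a hyperbolic lattice}
Let $M$ be a hyperbolic lattice and let $c\geq1$. A \emph{$c$-wall} is a hyperplane $\nu^\perp\subseteq M_\RR$ with $\nu\in M$ and $-c\leq q(\nu)<0$. A \emph{$c$-chamber} is a connected component of the complement of the $c$-walls in $\{q>0\}$.

For $x\in M_\RR$ with $q(x)=1$, the line $P=\RR x$ gives the norm
\[
\|v\|_x^2=2q(v,x)^2-q(v),
\]
for which $M$ has covolume $|\disc M|^{1/2}$. If the $c$-wall $\nu^\perp$ contains $x$, then $\|\nu\|_x^2\leq c$. Hence the walls are locally finite in $\{q>0\}$, and the chambers are locally finite open convex cones.

\begin{lemma}\label{lem:chamber}
Every $c$-chamber contains a vector $h\in M$ with $q(h)$ bounded in terms of $c$, $\rk M$ and $|\disc M|$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/(2\sqrt c)$. We first find a point $y$ of the chamber such that $q(y)=1$ and
\begin{equation}\label{eq:thick}
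\|v\|_y\geq\varepsilon\quad\text{for all nonzero }v\in M.
\end{equation}
Take any $x$ in the chamber with $q(x)=1$, and suppose that $\|e\|_x<\varepsilon$ for some primitive $e\in M$. Then $q(e)=0$ by \eqref{eq:CS}, and we may assume that $s=q(e,x)>0$. Move away from $e$ along the path
\[
x_t=\frac{x-te}{\sqrt{1-2ts}},\qquad 0\leq t<\frac1{2s}.
\]
Here $q(x_t)=1$, and $\|e\|_{x_t}=\sqrt2\,s/\sqrt{1-2ts}$ increases to infinity. Stop at the point $y$ where $\|e\|_y=\varepsilon$.

No wall is met on the way. Indeed, if $x_t\in\nu^\perp$, then $|q(\nu,e)|\leq\sqrt c\,\varepsilon<1$. So $q(\nu,e)=0$, which gives the contradiction $q(\nu,x)=0$. Moreover, if $v\in M$ and $\|v\|_y<\varepsilon$, then $q(v)=q(v,e)=0$ by \eqref{eq:CS}. A hyperbolic lattice has no isotropic plane, so $v\in\ZZ e$, and hence $v=0$. This proves \eqref{eq:thick}.

By Hermite's inequality, $M$ has a basis $e_1,\dots,e_r$ with
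\[
\prod_i\|e_i\|_y\leq(4/3)^{r(r-1)/4}\,|\disc M|^{1/2}.
\]
Together with \eqref{eq:thick}, this bounds each $\|e_i\|_y$ in terms of $c$, $r$ and $|\disc M|$. By \eqref{eq:CS}, it also bounds the numbers $q(e_i,e_j)$ and $q(e_i,y)$. Use this basis to identify $M$ with $\ZZ^r$. There are finitely many possibilities for $q$. For each of them, $y$ lies in a fixed compact subset of $\{q=1\}$, which meets finitely many chambers. Choose an integral vector in each of these finitely many open cones.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}
Let $a\in N$ be the class of a relatively ample line bundle over $U$, and let $m$ and $p$ be as in Proposition~\ref{prop:denominator}. If $\rk N=1$, let $h$ be the generator of $N$ on the ray of $a$. Then $q(h)=\disc N$ is bounded.

Suppose that $\rk N\geq2$. We claim that there is $c\geq1$, depending only on $X$, such that every extremal class on every fiber has square at least $-c$. For $b\geq5$ this follows from Lemma~\ref{lem:fibers} and Theorem~\ref{thm:walls}. Otherwise $b=4$, and $N$ spans $\rH^{1,1}$ of every fiber. Then $\rH^{2,0}$ is one of the two isotropic lines in $N^\perp\otimes\CC$, so the period is locally constant. By the local Torelli theorem all fibers are isomorphic to $X$. As $X$ has Picard number two, it has at most two extremal classes, and the claim follows.

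Choose an $m^2c$-chamber $\cC\subseteq N_\RR$ whose closure contains $a$. By Proposition~\ref{prop:denominator} and Lemma~\ref{lem:chamber}, it contains a class $h\in N$ of bounded square. Suppose that $h$ is not ample on some fiber $Y$ over $U$. Since $a$ is ample on $Y$, the segment $(a,h]\subseteq\cC$ contains a class $z$ that is nef but not ample on $Y$. Lemma~\ref{lem:boundary} gives $\delta\in\NS(Y)$ with
\[
q(\delta)\geq-c,\qquad q(\delta,z)=0,\qquad q(\delta,a)>0.
\]
Identify $\rH^2(Y)$ with $\Lambda$ by parallel transport, and put $\nu=m\,p(\delta)\in N$. Then $q(\nu,a)>0$ and $q(\nu,z)=0$, so $\nu\neq0$ and $q(\nu)<0$. The class $\delta-p(\delta)$ lies in $\NS(Y)_\QQ$ and is orthogonal to $a$, so its square is at most $0$. Therefore
\[
q(\nu)=m^2\bigl(q(\delta)-q(\delta-p(\delta))\bigr)\geq-m^2c.
\]
Thus $z$ lies on an $m^2c$-wall, contradicting $z\in\cC$. \qed

\section{Polarized families}

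By a \emph{polarization} of a family in \eqref{eq:shaf} we mean a class $h\in N$ that is ample on every fiber over a dense open $U\subseteq B$ over which the family is projective. By Lemma~\ref{lem:bundle}, it is represented by a relatively ample element of $\Pic(\cX_U)_\QQ$. An isomorphism of fibers is \emph{polarized} if it matches the polarizations. In this section we collect the facts about polarized families needed to conclude.

\subsection{Finiteness of periods and of fibers}

\begin{lemma}\label{lem:vhs}
Fix $d$. The triples $(\VV,q,h)$ given by a family in \eqref{eq:shaf} and a polarization with $q(h)\leq d$ form finitely many isomorphism classes.
\end{lemma}

\begin{proof}
The vectors of a given nonzero square in a lattice form finitely many orbits under its orthogonal group \cite[Satz 30.2]{Kne02}. The isometries of $\NS(X)$ acting trivially on its discriminant group form a subgroup of finite index. They extend, by the identity on $T$, to Hodge isometries of $\Lambda$. So after changing the marking we may assume that $h$ lies in a fixed finite subset of $\Lambda$.

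For each such $h$, Lemma~\ref{lem:schwarz} leaves finitely many possibilities for the integral matrix $\rho(\gamma)$. As $\pi_1(B,0)$ is finitely generated, there are finitely many possibilities for $\rho$. Suppose that two marked families have the same $h$ and $\rho$. Then the identity of $\Lambda$ extends to a flat isometry $\VV\to\VV'$ preserving $h$. It has type $(0,0)$ at $0$, and hence everywhere by the theorem of the fixed part.
\end{proof}

\begin{lemma}\label{lem:torelli}
Let $(Y_i,\ell_i)_{i\geq1}$ be $\QQ$-factorial terminal primitive symplectic varieties with ample classes, all of the same dimension and degree. If the pairs $(\rH^2(Y_i),\ell_i)$ are Hodge isometric, then infinitely many of the pairs $(Y_i,\ell_i)$ are isomorphic to one another.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1, Lemma 1.2]{Kol93}, the class $r\ell_i$ is very ample for an integer $r$ depending only on the dimension. So the $Y_i$ define points $s_i$ of a Hilbert scheme of finite type. Let $S$ be a minimal closed subset containing $s_i$ for infinitely many $i$, and discard the other indices. Then $S$ is irreducible, and every dense open subset of $S$ contains $s_i$ for all but finitely many $i$.

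Every small flat deformation of $Y_i$ is locally trivial \cite[Main Theorem]{Nam06}, and so is again primitive symplectic \cite[Corollary 4.11]{BL22}. The first property is Zariski open on $S$, by Artin approximation and properness. The second holds for some very general fibers, hence for the geometric generic fiber, and it spreads out. After shrinking $S$, we thus have a polarized locally trivial family over a smooth connected variety.

Replace $S$ by a connected finite \'etale cover, and lift the points $s_i$, so that the monodromy lies in a torsion-free arithmetic group $\Gamma$. The period map $S\to\Gamma\backslash\Omega$ is algebraic by Borel's theorem \cite[Theorem 3.10]{Bor72}. By hypothesis it takes finitely many values on the Zariski dense set $\{s_i\}$, so it is constant. By the local Torelli theorem, the family is a product locally on $S^{\rm an}$. Hence all its polarized fibers are isomorphic.
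\end{proof}

\subsection{A Matsusaka--Mumford lemma}

\begin{lemma}\label{lem:MM}
Let $\cX$ and $\cY$ be locally trivial families with terminal fibers over a smooth connected variety $S$. Then every isomorphism between their generic fibers extends to a birational map $\cX\dashrightarrow\cY$ that is an isomorphism in codimension one.
\end{lemma}

\begin{proof}
Identify the two function fields. The fibers are integral, so the prime divisors that miss the generic fibers are the preimages $E\subseteq\cX$ and $F\subseteq\cY$ of the prime divisors $D\subseteq S$. We must show that $E$ and $F$ define the same valuation.

By local triviality, $\cX$ and $\cY$ are terminal. Their canonical sheaves are invertible and trivial on the fibers. So after shrinking $S$ around the generic point of $D$, they have generators $\omega_\cX$ and $\omega_\cY$. The ratio $u=\omega_\cY/\omega_\cX$ is a unit on the generic fiber, so $u\in\CC(S)^\times$. By symmetry we may assume that $\ord_D(u)\geq0$. The discrepancy of $F$ over $\cX$ is then
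\[
\ord_F(\omega_\cX)=-\ord_D(u)\leq0.
\]
As $\cX$ is terminal, $F$ is not exceptional over $\cX$. It lies over $D$, so it equals $E$.
\end{proof}

\begin{corollary}\label{cor:unramified}
Let $\cX$ and $\cY$ be polarized families in \eqref{eq:shaf}. The action of $\Gal(\overline K/K)$ on the set of polarized isomorphisms $f\colon\cX_{\overline K}\to\cY_{\overline K}$ factors through $\pi_1^{\et}(B)$.
\end{corollary}

\begin{proof}
Let $K'/K$ be a finite Galois extension over which $f$ is defined, and let $B'$ be the smooth locus of the normalization of $B$ in $K'$. By purity of the branch locus, it suffices to show that $f$ is fixed by each element $\tau$ of the inertia group of a prime divisor $D\subseteq B'$.

The map $g=f^{-1}\tau f\tau^{-1}$ is a polarized $K'$-automorphism of $\cX_{K'}$, so it has finite order. Let $(R,\mathfrak m)$ be the local ring of $\cX_{B'}$ at the generic point of the divisor over $D$. The element $\tau$ acts trivially on the divisors over $D$ in $\cX_{B'}$ and $\cY_{B'}$, and $f$ identifies these divisors birationally by Lemma~\ref{lem:MM}. So $g$ preserves $R$ and acts trivially on $R/\mathfrak m$. It also fixes a local equation of $D$, which generates $\mathfrak m$. Hence $g$ is unipotent on each $R/\mathfrak m^j$. In characteristic $0$ a unipotent operator of finite order is trivial, so $g=\mathrm{id}$.
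\end{proof}

\section{Finiteness of generic fibers and of projective models}

Both main theorems follow from Theorem~\ref{thm:bounded} and the next statement.

\begin{proposition}\label{prop:polarized}
Fix $d$, and let $(\cX_i,h_i)_{i\geq1}$ be polarized families in \eqref{eq:shaf} with $q(h_i)\leq d$. Then for some $i\neq j$ there is a polarized isomorphism $\cX_{i,K}\cong\cX_{j,K}$.
\end{proposition}

\begin{proof}
We pass to infinite subsequences freely.

\smallskip\noindent\textbf{Step 1: Isomorphisms over $\overline K$.}
By Lemma~\ref{lem:vhs}, we may identify all the triples $(\VV_i,q,h_i)$ with one triple $(\VV,q,h)$. Let $U_i\subseteq B$ be a dense open set over which $\cX_i$ is projective and $h_i$ is ample. As $\CC$ is uncountable, there is a point $t\in\bigcap_iU_i(\CC)$. The fibers $(\cX_{i,t},h_i)$ all have degree $\kappa\,q(h)^n$. By Lemmas~\ref{lem:fibers} and~\ref{lem:torelli}, we may identify them with one pair $(Y,\ell)$.

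For each $i$, these two identifications give a Hodge isometry $(\VV_t,h)\to(\rH^2(Y),\ell)$. There are finitely many such isometries, since they are integral and preserve the Hodge norms. So we may assume that they all coincide.

Near $t$, the families $\cX_1$ and $\cX_i$ are now deformations of $Y$ with the same period map. By the local Torelli theorem they are isomorphic over an analytic neighborhood of $t$. This isomorphism matches the flat classes $h_1$ and $h_i$, since it does so at $t$. The scheme of polarized isomorphisms between the fibers of $\cX_1$ and $\cX_i$ is of finite type over $U_1\cap U_i$. Its image contains an analytic open set, and hence the generic point. We obtain polarized isomorphisms
\[
f_i\colon\cX_{1,\overline K}\longrightarrow\cX_{i,\overline K}.
\]

\smallskip\noindent\textbf{Step 2: Descent to $K$.}
Let $\gamma_1,\dots,\gamma_s$ be topological generators of $\pi_1^{\et}(B)$. By Corollary~\ref{cor:unramified}, each $i$ determines an $s$-tuple
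\[
\bigl(f_i^{-1}\circ\gamma_1(f_i),\ \dots,\ f_i^{-1}\circ\gamma_s(f_i)\bigr)
\]
of elements of the finite group $\Aut(\cX_{1,\overline K},h_1)$. Two indices $i\neq j$ give the same tuple. Then $f_j\circ f_i^{-1}$ is fixed by $\gamma_1,\dots,\gamma_s$, and so by $\Gal(\overline K/K)$. It is therefore defined over $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}
By \S\ref{subsec:families} we may work over $\CC$. Every family in \eqref{eq:shaf} is projective over some dense open subset of $B$, so by Theorem~\ref{thm:bounded} it has a polarization with $q(h)\leq d$. By Proposition~\ref{prop:polarized}, there is no infinite sequence of such families with pairwise non-isomorphic generic fibers. \qed

\subsection{Proof of Theorem~\ref{thm:projective}}
Again we work over $\CC$. Let $\pi_i\colon\cX_i\to B$ be an infinite sequence of projective families in \eqref{eq:shaf}. Apply Theorem~\ref{thm:bounded} and Lemma~\ref{lem:bundle} with $U=B$, and then Proposition~\ref{prop:polarized}. We obtain indices $i\neq j$, line bundles $L_i$ and $L_j$ that are ample over $B$, and an isomorphism $f$ of generic fibers. After replacing the two bundles by suitable powers, $f$ matches their restrictions to the generic fibers.

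By Lemma~\ref{lem:MM}, $f$ identifies open subspaces of $\cX_i$ and $\cX_j$ whose complements have codimension at least two. On this common open subspace, $L_i$ and $L_j$ differ by a divisor missing the generic fiber, which is the pull-back of a divisor on $B$. After twisting $L_i$ by a line bundle from $B$, the two bundles agree there. Both total spaces are normal, so their relative section algebras agree as well. Hence
\[
\cX_i\cong\Proj_B\bigoplus_{r\geq0}\pi_{i*}L_i^{\otimes r}\cong\Proj_B\bigoplus_{r\geq0}\pi_{j*}L_j^{\otimes r}\cong\cX_j
\]
over $B$. Thus every infinite sequence of projective families in \eqref{eq:shaf} has two isomorphic members. \qed

\begin{thebibliography}{FLTZ25}

\bibitem[AV17]{AV17} E.~Amerik and M.~Verbitsky, \emph{Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017), 973--993.

\bibitem[AV20]{AV20} E.~Amerik and M.~Verbitsky, \emph{Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry}, Int. Math. Res. Not. (2020), no.~1, 25--38.

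\bibitem[And96]{And96} Y.~Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. \textbf{305} (1996), 205--248.

\bibitem[Art69]{Art69} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BL22]{BL22} B.~Bakker and C.~Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. \textbf{790} (2022), 223--265.

\bibitem[Bor72]{Bor72} A.~Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. \textbf{6} (1972), 543--560.

\bibitem[Del87]{Del87} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 1--19.

\bibitem[EM26]{EM26} P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

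\bibitem[Fal83]{Fal83} G.~Faltings, \emph{Arakelov's theorem for abelian varieties}, Invent. Math. \textbf{73} (1983), 337--347.

\bibitem[Fau25]{Fau25} A.~Faucher, \emph{The cone conjecture for primitive symplectic varieties over a field of characteristic zero and an application}, arXiv:2512.19656.

\bibitem[FLTZ22]{FLTZ22} L.~Fu, Z.~Li, T.~Takamatsu and H.~Zou, \emph{Unpolarized Shafarevich conjectures for hyper-K\"ahler varieties}, arXiv:2203.10391.

\bibitem[FLTZ25]{FLTZ25} L.~Fu, Z.~Li, T.~Takamatsu and H.~Zou, \emph{Finiteness of pointed families of symplectic varieties: a geometric Shafarevich conjecture}, arXiv:2505.15295.

\bibitem[Huy18]{Huy18} D.~Huybrechts, \emph{Finiteness of polarized K3 surfaces and hyperk\"ahler manifolds}, Ann. H. Lebesgue \textbf{1} (2018).

\bibitem[JL24]{JL} A.~Javanpeykar and D.~Litt, \emph{Integral points on algebraic subvarieties of period domains: from number fields to finitely generated fields}, Manuscripta Math. \textbf{173} (2024).

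\bibitem[Kle05]{Kle05} S.~Kleiman, \emph{The Picard scheme}, Fundamental algebraic geometry, Math. Surveys Monogr. \textbf{123}, Amer. Math. Soc., 2005.

\bibitem[Kne02]{Kne02} M.~Kneser, \emph{Quadratische Formen}, Springer, 2002.

\bibitem[Kob98]{Kob98} S.~Kobayashi, \emph{Hyperbolic complex spaces}, Grundlehren Math. Wiss. \textbf{318}, Springer, 1998.

\bibitem[Kol93]{Kol93} J.~Koll\'ar, \emph{Effective base point freeness}, Math. Ann. \textbf{296} (1993), 595--605.

\bibitem[KM92]{KM92} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LMP24]{LMP24} C.~Lehn, G.~Mongardi and G.~Pacienza, \emph{The Morrison--Kawamata cone conjecture for singular symplectic varieties}, Selecta Math. (N.S.) \textbf{30} (2024); arXiv:2207.14754.

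\bibitem[LMP25]{LMP25} C.~Lehn, G.~Mongardi and G.~Pacienza, \emph{Footnotes to the birational geometry of primitive symplectic varieties}, Springer, Cham, 2025, doi:10.1007/978-3-031-66234-8\_6; arXiv:2210.12451.

\bibitem[MY15]{MY15} E.~Markman and K.~Yoshioka, \emph{A proof of the Kawamata--Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type}, Int. Math. Res. Not. (2015), no.~24, 13563--13574.

\bibitem[Nam06]{Nam06} Y.~Namikawa, \emph{On deformations of $\QQ$-factorial symplectic varieties}, J. Reine Angew. Math. \textbf{599} (2006), 97--110.

\bibitem[OAI26]{OAI26} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Sch73]{Sch73} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

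\bibitem[Ser26]{Ser26} D.~Serebrennikov, \emph{Constructibility aspects of the cone conjecture}, arXiv:2604.27303.

\bibitem[She17]{She} Y.~She, \emph{The unpolarized Shafarevich conjecture for K3 surfaces}, arXiv:1705.09038.

\bibitem[Sze99]{Sze99} B.~Szendr\H{o}i, \emph{Some finiteness results for Calabi--Yau threefolds}, J. London Math. Soc. (2) \textbf{60} (1999), 689--699.

\bibitem[Tak25]{Tak} T.~Takamatsu, \emph{On the finiteness of twists of irreducible symplectic varieties}, Math. Ann. (2025).

\end{thebibliography}
\end{document}
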